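# A Short Proof of Litterick's Theorem on Non-Generic Finite Subgroups of Exceptional Algebraic Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Litterick proved that the finite simple groups on a long list, whenever they embed in an exceptional algebraic group G, lie in a proper connected subgroup that is stable under every automorphism of G normalising them. We reprove this theorem in full. Normaliser stability is obtained uniformly, without classifying connected subgroups of G. The machine enumeration of feasible characters is replaced by hand calculations with a few conjugacy classes of each group.

## 1. Introduction and Results

Let G be an adjoint simple algebraic group of exceptional type over an algebraically closed field K of characteristic p ≥ 0. Its maximal subgroups of positive dimension were studied by Dynkin, by Seitz, and by Liebeck and Seitz [LS04]. Questions about its finite subgroups largely reduce to questions about simple ones.

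A finite simple subgroup is *non-generic* if it is not isomorphic to a member of Lie(p), the family of simple groups of Lie type in characteristic p. Liebeck and Seitz [LS99] determined which non-generic groups embed in G. Litterick then proved the following, which excludes many of them as socles of maximal subgroups of the finite exceptional groups. Here Aut(G) is generated by inner automorphisms and by graph and field morphisms.

**Theorem 1** ([Lit, Theorem 1]). *Let S ≤ G be isomorphic to H ∉ Lie(p), where (G,H,p) appears in Table 1. Then S lies in a proper closed connected subgroup of G that is stable under N_{Aut(G)}(S).*

**Table 1.** Round brackets are hypotheses. Square brackets give the only characteristics in which H embeds in G, by [LS99, Theorem 2].

| G | H |
|---|---|
| F₄ | Alt₅, Alt₇ [2,5], Alt₉ and Alt₁₀ [2], M₁₁ [11], J₁ [11], J₂ [2], Alt₆ (p=5), L₂(7) (p=3), L₂(17) (p=2), U₃(3) (p≠7) |
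| E₆ | Alt₉–Alt₁₂ [2], M₂₂ [2], L₂(25), L₂(27), L₄(3) [2], U₄(2), U₄(3) [2], ³D₄(2), Alt₅ (p≠3), Alt₇ and M₁₁ (p≠3,5), L₂(7) (p=3), L₂(11) (p=5); M₁₂, L₂(17), L₃(3) (each p=2); L₂(8), L₂(13), U₃(3) (each p=7) |
| E₇ | Alt₁₀ [2,5], Alt₁₁–Alt₁₃ [2], M₁₁, J₁ [11], L₂(17), L₂(25), L₃(3), L₄(3) [2], U₄(2), Sp₆(2), ³D₄(2), ²F₄(2)′, Alt₉ (p≠3), Alt₈ (p≠3,5), Alt₇ (p≠5), M₁₂ (p≠5), J₂ (p≠2), L₂(8) (p≠3,7) |
| E₈ | Alt₈, Alt₁₀, Alt₁₁ [2,11], Alt₁₂–Alt₁₇ [2], M₁₂ [2,5], J₁ [11], J₂ [2], L₂(27), L₂(37) [2], L₄(3) [2], U₃(8), Sp₆(2), Ω₈⁺(2), G₂(3), Alt₉ (p≠2,3), M₁₁ (p≠3,11), U₃(3) (p≠2,3,7), ²F₄(2)′ (p≠3) |

As in [Lit], a group such as Alt₈ ≅ L₄(2) belongs to Lie(p) for every applicable p.

The original proof has three stages. A computer enumerates the feasible Brauer characters, giving several hundred tables. Fixed vectors are then found, sometimes from projective modules built in Magma. Finally a stable overgroup is constructed case by case, using [LS04], tables of reductive subgroups and a separate theorem on complete reducibility. One case rests on Magaard's thesis.

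Craven shortened one case [Cr1, §10]. He also showed that a fixed vector gives a stable overgroup of positive dimension, which need not be connected [Cr2, Propositions 4.5, 4.6]. His later classifications [Cr3, Cr4] start from Litterick's tables.

We replace the last stage by two general statements. A counterexample has no fixed vectors (Proposition 3.2), and none of its proper submodules is preserved by certain tori (Lemma 3.3). It then suffices to show that no character meets these conditions, which is much less than listing all feasible characters. The proof still goes through the groups, but most take a few lines.

Besides general theory and [LS99], our inputs are standard data:

- the classes of elements of small order in G;
- the small Brauer characters of H, from [Atl, JLPW, HM] and the generic tables of L₂(q);
- the dimensions of H¹(H,–) on the small simple modules.

The last are facts about H alone, some of them obtained by machine. We take them from the list in [Lit, Appendix A] and quote those we need. We use none of the results of [Lit] about subgroups of G.

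Several ideas are borrowed. Lemma 2.2 is the "pressure" argument of [LST, Lit, Cr1], and arguments like Lemma 2.3 occur in Craven's work. Enlarging a semisimple element to a torus that preserves submodules goes back to [LS98], and underlies the "blueprints" of [Cr2]. The centraliser step in Lemma 3.1 follows Borovik and Liebeck–Seitz; see also [LT].

### Layout

Section 2 collects background and Section 3 treats normaliser stability. Section 4 deals with the standard cases. Section 5 deals with Sp₆(2) and the remaining alternating groups in E₈.

### Notation

Let S̃ be a minimal preimage of S in the simply connected cover G̃. Put L = L(G). For E₆ with p=3 and E₇ with p=2, let L° be its simple submodule of codimension 1; otherwise put L° = L. For F₄ (p≠3), E₆ and E₇, let V be the simple module of dimension 26, 27 and 56. For F₄ with p=2, let V′ = L/V.

The Brauer characters of L and V are λ and χ, and f(g) is the dimension of the fixed space of g on L. An element is named by its order, its Atlas class or its cycle type. In Altₙ, the symbols 3 and 5 denote cycles.

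Simple modules are named by their dimensions, and 6³/8 lists composition factors. We write h(φ) = dim H¹(S̃,φ) and attach h(φ) daggers to φ, as in 38††. The multiplicity of a factor d is n_d, and that of the trivial factor is m. Lists of simple modules contain only the non-trivial ones small enough to occur. In a self-dual module, a dual pair such as 10/10\* is counted as one constituent.

## 2. Background

### 2.1 Semisimple elements

The following facts hold in every characteristic prime to the order of the element. They can be read from [CG, CW] or from the extended Dynkin diagram.

The table gives (χ,λ), or λ alone for E₈, for non-central involutions of G̃. It does the same for elements of order 3, 5, 7 that are conjugate to their squares.

| | 2 | 3 | 5 | 7 |
|---|---|---|---|---|
| F₄ | (2,−4), (−6,20) | χ = −1 or 8 | (1,2) | (−2,3), (5,3) |
| E₆ | (3,−2), (−5,14) | (0,−3), (0,6), (9,15) | (2,3) | λ ≥ 1 |
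| E₇ | (±8,5) | (2,−2), (2,7), (−7,7), (20,34), (−25,52) | (6,8) | (0,0), (−7,14), (14,21) |
| E₈ | −8, 24 | −4, 5, 14, 77 | −2, 23 | 3, 52 |

In E₈ the four classes of order 3 have centralisers A₈, A₂E₆, D₇T₁, E₇T₁. A real element of E₆ has trace 8+λ+6χ on L(E₈), and an element of E₇ has trace 3+λ+2χ. We also need:

- **(a)** In F₄, an element g of order 4 with χ(g) = −2 and χ(g²) = 2 has λ(g) = 4. An element of order 5 with 4-dimensional fixed space on V has centraliser A₂Ã₁T₁.
- **(b)** In E₇, an element of order 4 with central square has λ = −7 or 25.
- **(c)** In E₈, an element g of order 4 with λ(g²) = 24 has λ(g) ≡ 4 mod 8. An element of order 5 has f ∈ {48,52,54} or f ≥ 64, and f = 48 only if λ = −2.

By [Law], an element of order r satisfies f ≥ rank G + 2·#{positive roots of height divisible by r}. We use these values:

| G | r : lower bound for f |
|---|---|
| F₄ | 2:24, 3:16, 4:12, 5:12, 9:6 |
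| E₆ | 2:38, 3:24, 4:20, 5:16, 7:12 |
| E₇ | 7:19, 9:15, 13:11 |
| E₈ | 5:48, 7:36, 9:28, 11:24, 13:20, 15:16, 19:14 |

**Lemma 2.1.** *Let G = E₈.*

*(i) If p≠3, the following have trace 5: a non-trivial central element of a subgroup 3^{1+2} of exponent 3; an element of type 3³ in a subgroup Alt₉; an element of order 3 in a subgroup L₂(27).*

*(ii) If p≠2, a subgroup Alt₈ has λ(2⁴) = −8. If also p≠7, then λ(7) = 3.*

*Proof.* (i) Let z be the trace in question. All traces of elements of order 3 are 5 mod 9. Multiplicities of linear characters of 3^{1+2} or of an elementary abelian group of order 27 show that 27 divides, respectively,

248 + 2z + 6(y₁+y₂+y₃+y₄),  248 − 3λ(3²) + 2z,  248 + 26z,

where the yᵢ are traces of non-central elements. Hence z ≡ 5 mod 27, so z = 5.

(ii) In Alt₈ ≅ L₄(2) there is a subgroup 2^{1+4} whose central involution has type 2⁴. It has 19 involutions, each of trace −8 mod 32, and 12 elements of order 4, all conjugate in Alt₈ and of trace t, say. The dimension of its fixed space is an integer, so 8 divides t. By (c), λ(2⁴) = −8.

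A regular subgroup 2³ therefore has fixed space of dimension 24. Hence the fixed space of 2³:7 has dimension (192+48λ(7))/56 ≤ 24, which gives λ(7) = 3. ∎

### 2.2 Modules without fixed vectors

Let M be a module for a finite perfect group, and suppose that neither M nor M\* has a non-zero fixed vector. Let φ₁,…,φₖ be its non-trivial composition factors. Put

φ⁺ = φ + h(φ)·1,  δ = Σh(φᵢ) − m.

The character of M is then **Σφᵢ⁺ − δ·1**.

**Lemma 2.2.** *We have δ ≥ 0. If m > 0, then δ ≥ h(φᵢ) for some i with h(φᵢ\*) > 0.*

*Proof.* The function dim H⁰ − dim H¹ is superadditive on short exact sequences. So in any module without fixed vectors, the number of trivial factors is at most the sum of h over the factors.

Suppose m > 0, and apply this to the smallest submodule M₁ containing all the trivial factors. This submodule has a trivial quotient, which does not extend to M. Hence Ext¹(M/M₁,K) ≠ 0, so some factor φᵢ of M/M₁ has h(φᵢ\*) > 0. ∎

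Below, h(φ) = h(φ\*) except for M₁₁ (p=3,5), M₂₂ and ²F₄(2)′ (p=5), where we use only δ ≥ 0. In all other cases, **δ > 0 as soon as a daggered factor occurs, and m > 0 requires at least two daggered factors.**

We say that g *has ratio at most ρ*, where ρ ≤ 1, if φ⁺(g) ≤ ρφ⁺(1) for all possible constituents φ. In that case g has trace at most ρ·dim M on M.

**Lemma 2.3.** *Suppose each non-trivial composition factor W of the projective cover P(1) occurs there once and has h(W) > 0. Then M is the direct sum of m modules P(W), for such W, and a module with no trivial factors. Each such P(W) contains 1 once and W at least twice.*

*Proof.* By symmetry of the Cartan matrix, 1 occurs once in such a P(W) and not at all in the other non-trivial projective indecomposables. It lies directly above the socle, since h(W) > 0.

As M has no trivial quotient, it is a sum of images of modules P(W) with W ≠ 1. If m > 0, one of these images has a trivial factor. The corresponding map is injective, since otherwise the image has a fixed vector. So P(W) splits off, and we finish by induction. ∎

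We apply this lemma to Alt₅ (p=3), L₂(7) (p=3), Alt₆ (p=5), Alt₇ (p=7) and L₂(27) (p=2). For these, P(1) is 1|4|1, 1|7|1, 1|8|1, 1|5|1 and 1|(13⊕13\*)|1 respectively.

## 3. Normaliser Stability

Put N = N_{Aut(G)}(S). Call a subgroup of G *stable* if it is proper, closed, connected and N-stable. **From now on S is a counterexample to Theorem 1**, so it lies in no stable subgroup. Since S is simple and normalises every stable subgroup, it meets each of them trivially.

We quote two general theorems.

- *The centre theorem* [LR, RC]; see [Se] for this formulation. A closed subgroup X that is not G-completely reducible lies in a proper parabolic subgroup that is stable under all automorphisms normalising X.
- *Kempf's theorem* [Ke]. If v is a non-zero vector in a rational module, and 0 lies in the closure of its orbit, then its stabiliser lies in a proper parabolic subgroup.

**Lemma 3.1.** *Every non-trivial stable subgroup lies in a maximal torus T that is normalised by S and has C_T(S) finite.*

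*Proof.* Let X ≠ 1 be a maximal stable subgroup. A stable parabolic subgroup is self-normalising, so it would contain S. Hence X is G-completely reducible, and in particular reductive. By maximality, X = N_G(Y)° for every non-trivial stable normal subgroup Y of X.

Suppose first that Z = Z(X)° ≠ 1. Then X = C_G(Z) is a Levi subgroup and S acts faithfully on Z. Finite subgroups of GL₃(ℤ) are soluble, so dim Z ≥ 4.

Suppose X′ ≠ 1. Then G is of type E, and X′ has rank at most rank G − 4. Every such Levi subsystem is conjugate into the subsystem A₅, D₆ or E₇ orthogonal to the highest root. So a root subgroup outside X centralises X′, contrary to X = N_G(X′)°.

Thus X is a maximal torus T. If C_T(S)° ≠ 1, then its centraliser is a stable subgroup containing S. So C_T(S) is finite, as required.

It remains to exclude the possibility that X is semisimple. In that case C = C_G(X) is finite.

Suppose S moves a simple factor of X. Then it permutes k ≥ 5 factors of type A₁ transitively. By Table 1, (G,S) is (E₆,Alt₅), (E₇,Alt₇) or (E₈,Alt₈).

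- In the last two cases X is the subsystem subgroup A₁⁷ or A₁⁸. Its normaliser induces only L₃(2) or 2³:L₃(2) on the factors.
- In the first case, a maximal torus of the k factors shows that 2ᵏ.Alt₅ is a section of W(E₆). The 2-part of |W(E₆)| is 2⁷, so k = 5 and a Sylow 2-subgroup of W(E₆) contains an elementary abelian group of order 2⁵. But this Sylow subgroup embeds in W(F₄) < GL₄(ℝ).

So S normalises each factor. Being perfect, it induces inner automorphisms on X, and hence S is a section of C.

If C contained a unipotent element u ≠ 1, then X ≤ C_G(u) would lie in a proper parabolic subgroup by the Borel–Tits theorem. It would then lie in a proper Levi subgroup, making C infinite. So every c ∈ C is semisimple.

Moreover Z(C_G(c)°) ≤ C is finite, so C_G(c)° is semisimple. The order of c therefore divides a coefficient of the highest root. It is at most 4, or at most 6 when G = E₈. But S has an element of order at least 5, and by Table 1 one of order at least 7 when G = E₈. ∎

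**Proposition 3.2.** *S lies in no proper parabolic subgroup. Moreover S̃ fixes no non-zero vector on L°, V, V\* or V′.*

*Proof.* By the centre theorem, S is G-completely reducible. If it lay in a proper parabolic subgroup, then C_G(S)° would be a non-trivial stable subgroup, contrary to Lemma 3.1.

Let 𝔠 be the fixed space of S on L. This subalgebra is closed under Jordan decomposition, and by Kempf's theorem it has no non-zero nilpotent elements. So it is toral, and it lies in the Lie algebra of a maximal torus.

Now let s ∈ S be semisimple. The same statement holds inside C_G(s)°, whose Lie algebra contains 𝔠. Every maximal torus of C_G(s)° contains s, so s ∈ C_G(𝔠)°. Such elements generate S, so S ≤ C_G(𝔠)°.

Unless (G,p) = (F₄,2), the group Aut(G) acts semilinearly on L. So C_G(𝔠)° is N-stable, and therefore equals G. Thus 𝔠 = 0.

Next, Aut(G) is induced by semilinear maps of V, of V⊕V\* for E₆, or of V⊕V′ for (F₄,2); compare [LS98, Proposition 1.12]. Suppose S̃ has non-zero fixed vectors on this module. Let X be the identity component of their pointwise stabiliser. Then X is stable.

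For F₄ (p≠2), E₆ and E₇, the generic stabilisers on V are D₄, F₄ and E₆. So orbits have dimension at most 24, 26 and 55, and the nullcone is defined by 2, 1 and 1 homogeneous equations. The fixed space of S̃ meets the nullcone only in 0, so it has dimension at most 2, 1 and 1. The same holds for V\*. Hence dim X ≥ 4, 26 and 78 respectively.

For (F₄,2), the fixed space of S on V lies in 𝔠, hence in the zero weight space of some maximal torus. It is therefore centralised by a subgroup D₄. Applying a graph morphism gives the same conclusion for V′. So dim X ≥ 28+28−52 = 4.

These bounds contradict Lemma 3.1. For E₆ and E₇ the group X is too large to lie in a torus. For F₄ the Weyl group is soluble, so S centralises any maximal torus that it normalises. ∎

Thus Section 2.2 applies to all these modules. For a semisimple element x ∈ S, put T_x = Z(C_G(x)°)°.

**Lemma 3.3.** *Suppose that 1 ≠ x ∈ T_x and that the S-class of ⟨x⟩ is Aut(S)-invariant. Then T_x preserves no proper non-zero S̃-submodule of a simple G̃-module.*

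*Proof.* The S-conjugates of T_x generate a closed connected N-stable group containing S. This group preserves any such submodule, so it would be proper. ∎

**Corollary 3.4.** *Let p≠3, and let x be a 3-cycle in Altₙ, an element of class 3C in U₄(2), or an element of class 3A in Sp₆(2). Put B = C_S(x)′, and let ω be a primitive cube root of unity. None of the following occurs.*

*(i) S̃ is reducible on V, and either G = E₆ with χ(x) = 9, or G = E₇ with χ(x) = 20.*

*(ii) G = E₇, S̃ is reducible on V, and χ(x) = 2. The ω-eigenspace V_ω has factors 1²/3a/3b/5² for B = Alt₅ (p≠2), or 1²/8a/8b for B = Alt₆ (p=2), or 1²/16 for B = Alt₁₀ (p=2).*

*(iii) G = E₈, S = Altₙ and λ(x) = 77, where 8 ≤ n ≤ 10 or n = p = 11.*

*Proof.* (i) Here C_G(x)° is A₅T₁ or D₆T₁, and T_x has weights −1, 0, 1 on V. Its weight spaces are the eigenspaces of x, so it preserves every submodule.

(ii) Here C_G(x)° is A₂A₅ or A₁D₅T₁. In the first case V_ω is a tensor product of projective representations of B of dimensions 3 and 6, each lifting to a cover with central 3-group. The only such products with exactly two trivial factors are 1²/3a²/5² and its conjugate for Alt₅, and 1²/8a², 1²/4a/4b/8a, 1²/4a²/4b² and their conjugates for Alt₆. So this case does not arise.

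In the second case, the fixed space of x has weight 0 for T_x, and V_ω is the sum of weight spaces of dimensions 2 and 16. The group B is trivial on the first, so it has no trivial factor on the second. Hence every B-submodule of V_ω splits along the weight spaces. The same holds for the ω²-eigenspace, since x is conjugate to x⁻¹. So T_x preserves every submodule.

(iii) The weights of T_x on L are 0, ±1, ±2, and the weight spaces for ±2 are lines. These lines are normalised by C_S(x) and interchanged by an element inverting x. So the submodule U that they generate is a quotient of a module induced from a linear character of C_S(x).

For n ≤ 10, this induced module has dimension n(n−1)(n−2)/3 ≤ 240. For n = p = 11, its composition factors are 1, 9, 9, 36, 44, 231, and no selection of these has total dimension 248. Hence U ≠ L.

The eigenspaces of x on U^⊥ lie in the weight spaces for 0 and ±1. So T_x preserves U^⊥. ∎

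## 4. Proof of Theorem 1: Standard Cases

In each case we contradict Section 2 or Section 3. Unless stated otherwise, a trace is ruled out by Section 2.1.

### 4.1 Counting dimensions

In each row of Table 2, no collection of composition factors of the right total dimension satisfies Lemma 2.2. For ²F₄(2)′ in E₈, reduce modulo 13.

**Table 2.**

| G, module | H | Simple modules |
|---|---|---|
| F₄, V | M₁₁ | 9†, 10/10\*, 11, 16 |
| E₆, V | Alt₉ | 8, 20†, 26†† |
| E₆, V | Alt₁₀ | 8†, 16, 26† |
| E₆, V | Alt₁₁, Alt₁₂, M₁₂, M₁₁ (p=2) | 10 (with h ≤ 2), 16 |
| E₆, V | L₂(8) | 7, 8† |
| E₆, V | L₂(13) | 7, 12†, 14 |
| E₆, V | L₂(17) | 8†, 16 |
| E₆, V | L₃(3) | 12†, 16, 26† |
| E₆, L | M₂₂ | (10/10\*)†, 34† |
| E₆, L | U₄(3) | 20†, 34† |
| E₆ or E₇, V | L₂(25), p odd | 13, 24 († if p=13), 25 († if p=3), 26; for SL₂(25): 12, 24, 26 |
| E₆ or E₇, V | L₂(25), p=2 | 12†, 24, 26 |
| E₆ or E₇, V | L₄(3) | 26, 38†† |
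| E₆ or E₇, V | ³D₄(2) | 26 (25† if p=3), 52 |
| E₇, V or E₈, L | ²F₄(2)′ | 26/26\*, 27/27\* († if p=5), 78, 109 |
| E₈, L | U₃(8) | 56 († if p=3), 57/57\*, 133 |

### 4.2 G of type F₄, and two related cases in E₆

**Case: Alt₇, Alt₉, Alt₁₀, J₂, with p=2.** One of V and V′ has trace 5 at an element of order 7. The simple modules are 4/4\*, 6, 14†, 20† for Alt₇; 8, 20†, 26†† for Alt₉; and 6†, 14 for J₂. For these three groups the ratio at 7 is at most 1/8 < 5/26.

For Alt₁₀, the modules 8†, 16, 26† have values 1, 2, −2 at 7. This leaves only 1²/8³, whose trace at 5² is −4 rather than 1.

**Case: L₂(17).** The simple modules 8† and 16 force both V and V′ to be 1²/8³. Then f(9) = 4 < 6.

**Case: J₁, U₃(3).** Here λ(7) = 3. No possible constituent of L is daggered or has positive value at 7.

**Case: Alt₇, p=5.** The simple modules are 6, 8, 10/10\*, 13†, 15. So V is 6³/8, 6/10/10\* or 13². The first two have χ(2) = 6 and −2, and the last has χ(3) = −4.

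**Case: Alt₆, p=5.** The simple modules are 5, 8†, 10, and P(8) has dimension 25. By Lemma 2.3, V is 8²/10, with χ(2) = −2, or else it has factors 8, 8, 5, 5.

In the second case χ(2) = 2 and χ(4) = −2, so λ(4) = 4 by (a). Only the trivial module has positive value at 4, so L has m ≥ 4. But Lemma 2.3 gives m ≤ 2.

**Case: Alt₅ in F₄, and L₂(7) in F₄ or E₆, with p=3.** Compute fixed spaces on L°, and put d = dim L°. Checking on the simple modules gives

- 3f(2) + 3f(5) − 2d = 2(2m − n₄) for Alt₅;
- 3f(4) + 2f(7) − d = 2(2m − n₇) for L₂(7).

Both expressions are at most 0 by Lemma 2.3. But the first is at least 72+36−104. The second is at least 36+20−52 for F₄, where λ(7) = 3, and at least 57+22−77 for E₆.

**Case: Alt₅ in F₄ or E₆, with p prime to |H|.** On any module M, the fixed spaces of elements of orders 2, 3, 5 have total dimension dim M + 2m. This is the spherical case of Scott's formula, and is immediate from the character table. Applied to L, it shows that the three lower bounds for f are attained.

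In E₆ this gives χ(2) = 3 and χ(3) = 0. So an element of order 5 has fixed space of dimension 27−15−9 = 3 on V. Its fixed space on L(E₈) then has dimension 8+16+18 < 48.

In F₄ it gives χ(2) = 2 and χ(3) = −1, so V = 3/4²/5³. By (a), an element x of order 5 has centraliser A₂Ã₁T₁. The torus T_x has weights 0, ±1, ±2, ±3 on V, with multiplicities 4, 6, 3, 2. The 3-dimensional submodule lies in the sum of the eigenspaces of x of dimensions 4, 6, 6. These are weight spaces, so T_x preserves this submodule, contrary to Lemma 3.3.

### 4.3 G of type E₆

**Case: L₂(11).** The simple modules 5, 10, 11† force V = 5/11². Then χ(2) = −1.

**Case: L₂(27).** For p odd, the degrees are 13, 26, 27, and only 26 or 27 can be daggered. So V is simple, and χ(2) = −1.

For p = 2, the degrees are 13 and 26, so m > 0. By Lemma 2.3, V has a summand P(13) or P(13\*). Its dimension is at least 27 and is divisible by 4.

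**Case: U₄(2).** The degrees are 5, 6, 10, 15, 20 and 24 (23† if p=5). So V consists of 6² together with 15a, 15b, 5/10 or 5³. Then χ(3C) = 9, 6, 6 or 3. The first value is excluded by Corollary 3.4(i), and the others are not traces.

**Case: Alt₇.** Here λ(5) = 3 and λ(7) ≥ 1.

Suppose p ≠ 7. The function 21φ(5) + 15φ(7) − φ(1) is non-negative on λ, positive on 1, and non-positive on every φ⁺. So δ = 0 and the function vanishes on every factor.

- For p = 2, the undaggered modules on which it vanishes have dimension 6. This gives λ(7) < 0.
- Otherwise the factors are 6, 15, 21, with n₆+n₂₁ = 3 and n₁₅ = n₆+1. This gives λ(2) = 2.

Suppose p = 7, and apply Lemma 2.3. The only pieces with positive value at 5 are P(5) and 21. Both have dimension 21 and value 1 at 2 and at 5. So three of them occur, and the remainder is 5³ or 5/10. Then λ(2) = 6 or 2.

**Case: M₁₁, p odd or 0.** By degrees and χ(5) = 2, we have V = 11/16. So χ(2) = 3 and λ(2) = −2. Now f(4) ≥ 20 gives λ(4) ≥ 2.

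The function 16φ(5) + 10φ(4) − 5φ(2) − φ(1) is therefore non-negative on λ. It is positive on 1, zero on the φ⁺ of degrees 10 and 16, and negative on the other φ⁺. Hence δ = 0, and exactly three factors have dimension 16. Also the real character of degree 10 occurs among the φ⁺, since λ(4) > 0.

If p ≠ 11, the modules 16 occur in dual pairs, so there cannot be three. If p = 11, that character of degree 10 is 9⁺, and so δ > 0.

**Case: U₃(3).** The degrees are 6, 7, 14, 21, 26†, so V consists of 6 and further factors of total dimension 21. The traces at 2 and 3A leave only 6/21a and 6/7a/14, where 21a and 7a are real.

Let z ∈ 3A. By Lemma 2.1(i), z has connected centraliser A₂³. So its eigenspaces on V are U₁⊗U₂\*, U₂⊗U₃\* and U₃⊗U₁\*, where the Uᵢ are the natural modules.

Take g ∈ 4A centralising z. The traces of (g,g²) on the fixed space of z are (1,1) in both cases. On the other two eigenspaces they are (−1,1) in the first case and (1,−3) in the second.

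It follows that g has a trace of modulus 1 on each Uᵢ. So its eigenvalues there are (1,i,−i) or (1,−1,−1). On a tensor product of two such modules, the traces of (g,g²) are (1,1), (−1,−3) or (1,9). This excludes both cases.

### 4.4 G of type E₇

For p odd or 0, the double covers of Altₙ (n ≥ 8), U₄(2) and Sp₆(2) contain a non-central involution that is conjugate to its product with the central one. Such an involution would have χ = 0. So S̃ ≅ S for these groups.

For p ≠ 2 the module V is symplectic, so every orthogonal simple module occurs in it with even multiplicity. To see this, pass to W^⊥/W for a simple submodule W, or split W off if it is non-degenerate, and use induction. Hence, if S̃ has no symplectic simple module of dimension at most 56, then χ = ψ + ψ̄ for a Brauer character ψ of degree 28.

**Case: groups treated through ψ, with p≠2 and S̃ ≅ S.** Lemma 2.2 allows no ψ for the following groups:

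- M₁₁ with p=5, where the constituents are 10, 11, (16/16\*)†;
- L₃(3) with p=13, where they are 11†, 13, 16, 26;
- J₂ with p=3, where they are 13†, 21;
- L₂(17), where they are 9, 16 († if p=3), 17, 18.

For the next groups, each possibility is either not a trace or is excluded by Corollary 3.4(i), apart from one noted below.

- **Alt₉ and Alt₁₀.** The degrees are 8, 19, 21, 27, 28 for Alt₉, and 8†, 28 for Alt₁₀. So ψ = 28 and χ(3) = 20.
- **Sp₆(2), p≠3.** The degrees are 7, 15, 21 and 27 (26† if p=7). So ψ = 7⁴ or 7/21, and χ(3A) = 32 or 20.
- **U₄(2).** Either ψ = 6³/10 or 6³/5², with χ(3C) = 20 or 14, or else p = 5 and ψ = 23/5, with χ(2B) = 0.
- **Alt₈.** The degrees are 7, 14, 20 (19† if p=7), 21, 28. Since χ(5) = 6, we have ψ = 7²/14, 7/21a or 7/21b, where 21b is not real. The first two give χ(3) = 14 and 20. The last is excluded by Corollary 3.4(ii).

**Case: M₁₁ (p≠5), and Alt₁₀, Alt₁₁, Alt₁₂ (p=2).** Use an element of order 5, of type 5² in the alternating groups. It has χ = 6, but its ratio is at most 1/11 < 6/56. Indeed, each φ⁺ with positive value has value 1 and degree at least 11, apart from 26⁺ for Alt₁₀, which has value 2.

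**Case: Alt₉, Alt₁₃, with p=2.** For Alt₉, the modules 8a, 8b, 8c, 20†, 26††, 48 have values 3, −2, −2, 0, 1, −2 at 5. Lemma 2.2 and χ(5) = 6 leave two possibilities. One has seven factors of dimension 8, four of them 8a, and then χ(3) = 8. The other is V = 8a²/20/20\*.

For Alt₁₃, the degrees are 12 and 32, so V = 12²/32. Corollary 3.4(ii) excludes both remaining modules.

**Case: Alt₇.** Here χ(5) = 6.

Let p ≠ 3. Faithful modules for 2·Alt₇ have ratio at most 1/16 at 5, so S̃ ≅ S. If p = 7, Lemma 2.3 gives χ(5) ≤ 2, as in Section 4.3.

Otherwise, the φ⁺ that are positive at 5 have value 1 and degree 6 or 21. So at least six factors have dimension 6. The other factors contribute at least −10 to χ(3). Hence χ(3) ≥ 8, so χ(3) = 20, contrary to Corollary 3.4(i).

Let p = 3. The simple modules are 6, 10†, 10\*†, 13††, 15. With the dual pair taken together, the φ⁺ have values

(6,1,−1), (22,2,1), (15,0,1), (15,0,1)

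at (1,5,7). The ratio at 7 is at most 1/15, so λ(7) = 0 and hence χ(7) = 0.

The faithful constituents for 2·Alt₇ have values (8,−2,1), (6,1,−1), (36,1,1), and no sum of these is (56,6,0). So S̃ ≅ S.

Now 28φ(5) + 10φ(7) − 3φ(1) vanishes on χ and on the first two φ⁺. It is negative on the other two and positive on 1. Hence δ = 0 and all factors of V have dimension 6, which is absurd.

**Case: M₁₂.** For p = 2, the constituents 10††, 16/16\*, 44† and χ(5) = 6 leave only V = 1⁶/10⁵. Then χ(3A) = 11.

For p ≠ 2, we have λ(5) = 8 and λ(2B) = 5. The φ⁺ that are positive at 5 have value 1 and degree 11, 16, 66 or 91. At least 8+δ of them occur, so all of these have degree 11 or 16. Let their numbers be a and b; their values at 2B are 3 and 0.

There is room for at most one further φ⁺, of degree 29, 35 or 45, with value −3, 3 or −3 at 2B. So λ(2B) = 5 gives δ ≡ 1 mod 3, and this forces p = 3. Comparing degrees leaves only δ = 1, a = 2, b = 7. But the factors counted by b are 15† and 15\*†, so b is even.

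**Case: J₂.** Let p ≠ 3. By Lemma 2.1(i), λ(3A) = −2 or 52. The ratio at 3A is at most 5/14, so λ(3A) = −2.

The simple modules with negative value at 3A are 126, 101 (p=7), and 41, 85 (p=5). The first two leave dimensions 7 and 32, which cannot be filled.

For p = 5, the values on 41 and 85 are −4 and −5. The possible negative parts are 41, 41² and 85. The remainders have dimensions 92, 51, 48 and would need traces 2, 6, 3. But the remaining modules 1, 14, 21, 70, 90 have values 1, 5, 3, 7, 9, so these traces are at least 10, 8, 7.

Let p = 3, so that S̃ = 2·J₂. Then λ(2B) ∈ {−7,25} by (b). The ratios at 2B and 7 are at most 1/7 and 1/36, so λ(2B) = −7 and λ(7) = 0. Put

D = (φ(1) − φ(7))/7,  E = (φ(1) − 8φ(7) + 7φ(2B))/28.

The modules 1, 13, 21, 36, 57, 63, 90, 133 have

(D,E) = (0,0), (2,1), (3,0), (5,1), (8,1), (9,2), (13,5), (19,5).

The character λ has (D,E) = (19,3). But any sum with E = 3 has D ≡ 0 or 2 mod 3.

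**Case: J₁.** The simple modules have the following values.

| | 7 | 14 | 27 | 49 | 56 | 64 | 69 | 77a | 77b,c | 106 | 119† | 209 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| 2 | −1 | −2 | 3 | 1 | 0 | 0 | −3 | 5 | −3 | 2 | −1 | 1 |
| 3 | 1 | −1 | 0 | 1 | 2 | −2 | 0 | −1 | 2 | 1 | −1 | −1 |
| 7 | 0 | 0 | −1 | 0 | 0 | 1 | −1 | 0 | 0 | 1 | 0 | −1 |

We have m = 0, λ(7) = 0 and λ(2) = 5. So L is 27/106, 56/77a or 7/49/77a. Each has λ(3) = 1.

**Case: L₂(8).** Checking on the simple modules gives 2m = f(7) + f(9) − (λ(1) − λ(2))/4. The right side is at least 19+15−32 > 0.

**Case: L₂(17), with p=2 or S̃ = SL₂(17).** For p = 2 the degrees are 8†, 16. For SL₂(17) they are 8, 16, 18. In both cases V has only factors of dimensions 8 and 16. So an element x of order 17 has no fixed vector on V.

Some element w of order 8 in the Weyl group acts faithfully on ⟨x⟩. It therefore has seven orbits of length 8 on the weights of V. One of these orbits is stable under negation, so w⁴μ = −μ for some weight μ. Then

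(μ, w²μ) = (w²μ, w⁴μ) = −(μ, w²μ),

so this inner product is 0. But inner products of weights of V lie in ½+ℤ, when roots have norm 2.

**Case: L₃(3), p≠13.** The degrees are 12, 13, 16, 26, 27, 39, or 12†, 16, 26† if p = 2. Using ψ when p ≠ 2, we find V = 12²/16/16\*.

Let x have order 13. Its non-trivial eigenvalues on a self-dual module fall into two sets, the square and the non-square powers of a root of unity ζ, with constant multiplicity on each set. The two multiplicities differ by ±1 on each pair 16/16\*, and agree on every other constituent.

Write x = v(ζ) for a cocharacter v of E₈. Since x is conjugate to x³, we have (v,v) ≡ 0 mod 13. The Weyl group of E₈ has only one invariant of degree 6 up to scalars, so

Σ_α (α,v)⁶ = 30(v,v)³ ≡ 0 mod 13.

Sixth powers modulo 13 are Legendre symbols. So the two multiplicities on L(E₈) agree modulo 13. As V occurs twice in L(E₈), the module L contains at least two pairs 16/16\*.

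These four factors contribute 4 to the fixed space of x. On every φ⁺, the fixed space has dimension at most φ⁺(1)/9. So x has fixed space of dimension at most 4 + 69/9 < 12 on L°. But f(13) ≥ 11 and f(13) ≡ 133 mod 6, so f(13) ≥ 13, a contradiction.

### 4.5 G of type E₈

**Case: M₁₁; M₁₂ (p=5); Alt₁₁, Alt₁₂ (p=2).** The non-trivial eigenvalues of an element of order 11 all have the same multiplicity. So f(11) ≡ 8 mod 10, whence f(11) ≥ 28 and λ(11) ≥ 6.

Every φ⁺ that is positive at 11 has value 1 and degree at least 45, apart from 198⁺ for Alt₁₁, which has value 2. So the ratio is at most 1/45 < 6/248.

**Case: M₁₂, p=2.** Again λ(11) ≥ 6, and λ(3A) = 5 by Lemma 2.1(i). The constituents 10††, 16/16\*, 44†, 144 have φ⁺-values

(12,3,2,1), (32,−4,2,−1), (45,0,0,1), (144,0,−1,1)

at (1,3A,5,11). Let their multiplicities be a, b, c, e.

If λ(5) = −2, then c + 2e ≥ λ(11) − λ(5) ≥ 8, which is too large. If λ(5) = 23, the equations at 1, 3A and 5 give 2b+c+3e = 9 and δ = 14b−3e−59. So δ < 0.

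**Case: J₁.** Use the table in Section 4.4. Since λ(7) ≥ 3, either L = 14/64²/106 or n₆₄ = 3. The traces at 2 and 3 then force L = 7⁴/14²/64³. This has λ(5) = −2 ± 4√5, so f(5) = 48, contrary to (c).

**Case: J₂.** The simple modules have the following data.

| | 6† | 14 | 36 | 64 | 84† | 160 |
|---|---|---|---|---|---|---|
| value at 3A | −3 | 5 | 9 | −8 | −15 | 16 |
| value at 3B | 0 | −1 | 0 | −2 | 0 | 1 |
| value at 7 | −1 | 0 | 1 | 1 | 0 | −1 |
| fixed space of 5A | 2 | 4 | 4 | 16 | 12 | 28 |

The ratio at 7 gives λ(7) = 3, and then 160 cannot occur. Also λ(3A) = 5. Put s = n₆₄+n₈₄. Solving the equations at 1, 3A and 7 gives

- n₆ = 16 − δ − 6n₆₄ − 9n₈₄, n₁₄ = 2 − 2δ + s, n₃₆ = 3 + δ − s;
- λ(3B) = 14 − 9s and f(5A) = 68 − 8δ − 2n₆₄ − 14n₈₄.

Thus s ≤ 2 and δ ≤ 2. If δ = 0, then n₆ = n₈₄ = 0, which is impossible. If δ = 1, then f(5A) is 56, 58, 60 or less than 48, contrary to (c).

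If δ = 2, then s = 2, and f(5A) ≥ 48 forces L = 6²/36³/64². An element of order 15 has fixed spaces of dimensions 0, 2, 4 on these factors. So f(15) = 14 < 16.

**Case: L₂(27).** Each constituent, with 13/13\* counted as one, has degree d ∈ {26,27,28} and value d−27 at 3. Since λ(3) = 5, there are exactly nine non-trivial constituents.

Let p ≠ 2, and let a and b count the constituents of degrees 26 and 27. Then m = 2a+b−4. The values at 2 on constituents of degrees 26, 27, 28 are ±2, −1, 0. So −4 ≤ λ(2) ≤ 4a−4. Hence λ(2) = 24, a ≥ 7 and m ≥ 10. But Σh ≤ 9.

Let p = 2, so that the daggered factors are those of dimension 13. Then f(13) = m+18 ≥ 20 and f(7) = 36−δ ≥ 36. So m > 0 and δ = 0, contrary to Lemma 2.2.

**Case: L₂(37).** The simple modules are 18†, 36, 38. By dimension, n₁₈+2n₃₆+2n₃₈ ≤ 13. Hence 14 ≤ f(19) = m+2n₃₆+2n₃₈ ≤ 13−δ.

**Case: L₄(3).** The simple modules are 26, 38††, 208. Reducing modulo 13 and using Lemma 2.2 leaves L = 1⁴/26⁵/38³ or 1⁶/26²/38⁵. The values of 26 and 38 at 3A are −1 and 11, so λ(3A) = 32 or 59.

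**Case: U₃(3).** The only constituent that is positive at 7 is 32/32\*, with value 1. So it occurs three times. It has value −4 at 3A, and the other constituents have ratio at most 5/14 there. Hence λ(3A) ≤ −12·2+20 = −4, whereas λ(3A) = 5 by Lemma 2.1(i).

**Case: G₂(3).** The φ⁺ have degrees 14, 128 (a dual pair), 78, 91, 104, 168, 182. The daggered modules are 90† (p=2), 103† (p=7) and 167† (p=13), so δ ≤ 2.

Solving Σφ⁺(1) = 248+δ, first modulo 13, leaves 14/78³, 14³/64/64\*/78 and 14³/103². The values of 14, 64, 78 at 3C are −4, 1, −3, so the first two have λ(3C) = −13. The third has p = 7 and λ(2) = 8.

**Case: Ω₈⁺(2).** All degrees are divisible by 7 except 50, 83† (p=5) and 48†† (p=3). As 248 ≡ 3 mod 7, Lemma 2.2 forces at least three factors 48 or 50. These have values 16 and 18 at 2A. Every factor φ that fits in the remaining space has φ(2A) ≥ −φ(1)/7. So λ(2A) ≥ 48 − 104/7 > 24.

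## 5. Proof of Theorem 1: Special Cases

There remain the alternating groups in E₈ not treated above, and Sp₆(2) in E₈ and, for p = 3, in E₇.

### 5.1 Alternating groups in E₈, with p ∉ {2,3,5}

These cases follow from Corollary 3.4(iii) and the next lemma.

**Lemma 5.1.** *If p ∉ {2,3,5}, a 3-cycle x in any subgroup Alt₈ of E₈ has trace 77.*

*Proof.* Let B = Alt₅ be the subgroup commuting with x. For a module for Alt₈, let A_d and F_d be the multiplicities of a simple B-module of dimension d in the ω-eigenspace and in the fixed space of x. The character table gives the following values of (A₁,A₃,A₄,A₅; F₁,F₄).

| Module | Vector | Module | Vector |
|---|---|---|---|
| 1 | (0,0,0,0; 1,0) | 28 | (0,0,1,1; 1,1) |
| 7 | (1,0,0,0; 1,1) | 35 | (0,1,1,0; 1,2) |
| 14 | (0,0,0,1; 0,1) | 45 | (0,1,1,1; 0,1) |
| 19 (p=7) | (1,0,1,0; 0,1) | 56 | (0,1,1,2; 0,0) |
| 20, 21a | (1,0,1,0; 1,1) | 64 | (1,1,2,1; 0,2) |
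| 21b/21b\* | (0,1,0,2; 0,0) | 70 | (0,1,1,3; 0,1) |

Hence L satisfies

A₁ ≤ F₄,  A₃ ≤ A₄+A₅,  2A₄ ≤ 2A₁+A₃+A₅+F₁.  (∗)

The group B lies in C_G(x)′, and its 3-cycles are conjugate to x. An element of Alt₈ that inverts x normalises C_G(x) and induces an outer automorphism of B.

Suppose λ(x) = −4. Then B lifts to SL₉, and its 3-cycles must have trace −3 on the natural module. But on a 9-dimensional B-module this trace is at least −1.

Suppose λ(x) = 5. The outer automorphism interchanges the two 3-dimensional B-modules, so B projects trivially to A₂. Thus B ≤ E₆, and its elements of order 3 have traces (0,−3). Its elements of order 5 have traces (2,3): they are conjugate to their squares in E₆, since graph automorphisms invert semisimple classes.

According as an involution has trace 3 or −5 on the 27-dimensional module, the vector for L is (6,3,3,9; 9,3) or (0,9,3,3; 13,3). Both violate (∗).

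Suppose λ(x) = 14, so that B ≤ Spin₁₄. Let U be the natural module. Its character on B is invariant under the outer automorphism. An involution of B has eigenvalue −1 on U with multiplicity divisible by 4.

If an element of order 3 has eigenvalue ω on U with multiplicity j, and trace t = 14−3j, then its trace on L is 1 + t(t+3)/2 + (−1)ʲ2^{7−j}. This equals 14 only for j = 1, 4, 7. Hence U is

1⁴/5²,  1²/3a²/3b²  or  3a/3b/4².

The fixed space of x is K⊕Λ²U, and its ω-eigenspace is the sum of U and a half-spin module. The latter has values (64,0,4,4) at (1,2,3,5) in the first two cases, and (64,0,4,−1) in the third. So the vectors for L are

(8,4,4,6; 8,4),  (6,6,4,4; 4,4),  (2,4,8,4; 2,6).

Each violates (∗). ∎

### 5.2 Alternating groups in E₈, with p = 3 or 5

Put e(φ) = (φ(1) + 7φ(2⁴))/8. By Lemma 2.1(ii), e(λ) = 24 and λ(7) = 3.

**Case: Alt₈, p=3.** The constituents 7, 13†, 21, 28, 35†, 45/45\* have e = 0, 6, 0, 0, 7, 6. Their values at 7 are 0, −1, 0, 0, 0, −1. Let c count the pairs 45/45\*. Then m = 3+n₁₃+c and n₁₃+n₃₅+c = 3. So m > 0 and δ ≤ 0, contrary to Lemma 2.2.

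**Case: Alt₈, p=5.** The only φ⁺ that is positive at 7 is 43, with value 1 and e = 8. So n₄₃ = 3, and the other factors have e = 0. They therefore have dimension 7 or 21.

The modules 7, 21, 43 have values 3, 1, −1 at 2² and values 1, 0, −2 at 3². Hence λ(2²) = 8(n₇+1)/3, which forces n₇ = 8. Then λ(3²) = 2.

**Case: Alt₉, Alt₁₀, with p=5.** Here λ(3³) = 5. Put D = (φ(1)−φ(7))/7 and k = (e(φ)−φ(7))/7, so that D(λ) = 35 and k(λ) = 3.

For Alt₉, let φ(9) be the average over the two classes of order 9, and put

u = (11D − 10φ(7) − 14φ(3³))/3 − φ(3),  v = (D − 5φ(7) − φ(3³))/3 − φ(9).

Then k, u, v vanish on 8, 21, 28, and their other values are as follows.

| | 27 | 34 | 35 | 56 | 83† | 105 | 120 | 133 | 134 |
|---|---|---|---|---|---|---|---|---|---|
| k | 1 | 1 | 1 | 1 | 2 | 2 | 3 | 2 | 2 |
| u | 9 | 36 | 18 | 9 | 45 | 54 | 45 | 81 | 81 |
| v | 3 | 3 | 3/2 | 3 | 6 | 6 | 3 | 6 | 6 |

At most one factor is daggered, so m = 0. Since f(9) ≥ 28, we have v(λ) = 5−λ(9) ≤ 6. So the factors in the table are either a single 120, or 35² together with one of 27, 34, 35, 56. Then λ(3) = 95−u(λ) is 50, 41 or 23, and none of these is a trace.

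For Alt₁₀, Lemma 2.2 excludes the modules 217† and 225. Put

u = (8D + 5φ(7) − 2φ(3³))/3 − φ(3),  v = (11D + 17φ(7) − 8φ(3³))/9 − φ(2²).

Then k, u, v vanish on 1, 8†, 28, and their other values are as follows.

| | 34 | 35a | 35b,c | 55 | 56 | 75 | 133 | 155 | 160 |
|---|---|---|---|---|---|---|---|---|---|
| k | 1 | 1 | 1 | 1 | 1 | 2 | 2 | 2 | 3 |
| u | 18 | 0 | 9 | 27 | 9 | 9 | 54 | 72 | 27 |
| v | 4 | −4 | 12 | 4 | 12 | −8 | 32 | 24 | 12 |

By Corollary 3.4(iii), λ(3) ≤ 14. So u(λ) = 95−λ(3) ≥ 81. The factors in the table are therefore 55³, or 55/133, or 155 together with one of 34, 35b, 35c, 55, 56. Then λ(2²) = 44−v(λ) is 32, 16 or 8, and none of these is a trace.

**Case: Alt₁₀, p=3.** Lemma 2.2 excludes the module 224†. The others have the following values.

| | 9 | 34† | 36 | 41† | 84† | 90 | 126 |
|---|---|---|---|---|---|---|---|
| e | 2 | 6 | 1 | 6 | 7 | 13 | 21 |
| 2² | 5 | 10 | 8 | 5 | 0 | 14 | −14 |

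The equation e(λ) = 24 excludes 126, and so λ(2²) = 24. The equations for the degree, e and 2² give

n₉ + n₃₆ = 9n₈₄ + 3n₄₁ + 5n₉₀ − 16.

Together with e(λ) = 24, this forces n₈₄ = 2 and n₄₁ = n₉₀ = 0. So L is 1⁸/36²/84² or 1/9/34/36/84². Lemma 2.2 excludes the first. To exclude the second we prove two facts.

Let P be the natural permutation module, and put x = (1 2 3). Let Y be the stabiliser of {1,2,3}, and let θ be the sign of its action on this set. Then Λ³P = 84⊕36 is induced from θ. The space H¹(Y,θ) is spanned by a class a coming from ⟨x⟩.

*First, Ext¹(84,34) = 0.* Let Q be the permutation module on pairs. Then 34 is a submodule of Q/K, and the quotient is isomorphic to P, which has no Y-submodule θ. By Shapiro's lemma it therefore suffices to show that H¹(Y, θ⊗Q/K) = 0.

The group Y has three orbits on pairs, with stabilisers Sym₇, Sym₆ and Sym₃×Sym₅. The map Hⁱ(Y,θ) → Hⁱ(Y,θ⊗Q) is given by restriction to these three subgroups.

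- For i = 1 it is surjective. The first two subgroups contribute nothing, and the third contributes only the restriction of a.
- For i = 2 it is injective. Indeed H²(Y,θ) embeds in H²(⟨x⟩,K)⊕H²(Alt₇,K), and ⟨x⟩ and Alt₇ lie in the third and first subgroups.

The long exact sequence now gives the claim.

*Second, there is no uniserial module 84|1|84.* The class a induces a generator c of H¹(S,84). Such a module would make the cup product c∪c vanish in H²(S,84⊗84).

Restrict to R = ⟨(1 2 3),(4 5 6)⟩. On Λ³P it has trivial summands spanned by the wedge products indexed by {1,2,3} and by {4,5,6}. The components of c on these two summands form a basis of H¹(R,K). Their product in H²(R,K) is non-zero, so c∪c ≠ 0.

Finally, 9 and 36 lie outside the principal block, so they split off L. Consider the remaining self-dual summand. If 34 is not in its socle, then the socle and head are both 84 and the heart is 1⊕34. This contradicts the first fact. So 34 is in the socle, and it splits off by self-duality. What is left has factors 1/84² and no trivial submodule or quotient. It is therefore 84|1|84, which contradicts the second fact.

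### 5.3 Alternating groups in E₈, with p = 2

**Case: Alt₁₀.** The simple modules have the following values.

| | 8† | 16 | 26† | 48 | 64 | 160 | 198†† | 200† |
|---|---|---|---|---|---|---|---|---|
| 3³ | −1 | −2 | −1 | 3 | 1 | −2 | 0 | 2 |
| 5 | 3 | −4 | 1 | −2 | −6 | 5 | −2 | 0 |
| 5² | −2 | 1 | 1 | −2 | −1 | 0 | −2 | 0 |
| 7 | 1 | 2 | −2 | −1 | 1 | −1 | 2 | −3 |

The ratio at 5² is at most 2/27, so λ(5²) = −2. Also λ(3³) = 5. Write λ(5) = 25k−2 and λ(7) = 3+49j, with j, k ∈ {0,1}. Eliminating m from the five equations gives

n₂₆ = 2 + 2k − 7j − 3n₁₆₀ − 2n₁₉₈ − 3n₂₀₀.

So j = 0, and the other equations become

- n₁₆ + n₆₄ + n₁₆₀ + 2n₁₉₈ + n₂₀₀ = 2 − 2k;
- n₄₈ + n₆₄ + n₁₆₀ + 2n₁₉₈ + 2n₂₀₀ = 3 − k;
- n₈ = n₁₆ + n₆₄ − n₁₆₀ + 5k.

If k = 0, then either L = 1²/48/198, or m = 4 and n₈ = n₂₆ = 2. In both cases m > 0 and δ = 0, contrary to Lemma 2.2.

If k = 1, then L = 1⁸/8⁵/26⁴/48². The modules 8, 26, 48 have values 5, 8, 6 at a 3-cycle, so λ(3) = 77. This contradicts Corollary 3.4(iii).

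**Case: Altₙ, 13 ≤ n ≤ 17.** Restrict L to Alt₁₃. The possible non-trivial factors are the deleted permutation module 12, the spin modules 32, the section 64 of Λ²12, and the Specht module 208. Their values at (3,3²,3³) are

(9,6,3), (−16,8,−4), (34,13,1), (76,16,1).

If 208 occurs, then 26 ≤ λ(3²) ≤ 56, which is impossible. So λ(3²) ≥ 248·13/64, and hence λ(3²) = 77.

With λ(3³) = 5, this gives n₆₄ = 1, n₁₂+4n₃₂ = 20 and λ(3) = 158−36n₃₂. Therefore the restriction is 1⁸/12⁴/32⁴/64, and a 3-cycle x has centraliser D₇T₁.

The ω-eigenspace of x has factors 1⁶/8/16⁴ for the commuting subgroup Alt₁₀. It is the sum of two weight spaces of T_x, of dimensions 14 and 64. These must be 1⁶/8 and 16⁴, which have no common factor. As in Corollary 3.4(ii), T_x preserves every S-submodule of L. But S has no simple module of dimension 248 [HM]. This contradicts Lemma 3.3.

### 5.4 The group Sp₆(2)

Let E be the radical 2⁶ of the parabolic subgroup 2⁶:L₃(2). It contains 7, 7, 21, 28 elements of the classes 2A, 2B, 2C, 2D.

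The non-trivial characters of E form four orbits, of sizes 7, 7, 21, 28. The orbit sums have values

(−5,−1,3,−1), (−1,7,−1,−1), (9,−3,1,−3), (−4,−4,−4,4)

on these classes. We describe a module by (z; a,b,c,d), the multiplicities of the trivial character and of the four orbit sums. For the simple modules that we need, in the characteristics where they exist, these are as follows.

| Module | Vector | Module | Vector |
|---|---|---|---|
| 7 | (0; 1,0,0,0) | 49 | (0; 3,0,0,1) |
| 14† | (0; 1,1,0,0) | 56 | (0; 4,0,0,1) |
| 15 | (1; 1,1,0,0) | 70 | (0; 3,0,1,1) |
| 21a | (0; 0,0,1,0) | 83†, 84 | (6 or 7; 1,3,1,1) |
| 21b | (0; 2,1,0,0) | 91 | (0; 0,3,2,1) |
| 26†, 27 | (5 or 6; 0,0,1,0) | 94 | (3; 0,0,3,1) |
| 34† | (6; 0,1,1,0) | 98† | (7; 0,0,3,1) |
| 35a | (0; 0,1,0,1) | 120 | (8; 0,0,4,1) |
| 35b | (7; 0,1,1,0) | 141 | (8; 0,2,3,2) |

**Case: E₇, p=3.** Every involution has λ = 5, so L has vector (7; 2,2,2,2). The possible factors are 7, 14, 21a, 27, 34, 35a, 49, 91, 98.

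The values of a, b, c exclude 49, 91, 98. So d = 2 forces 35a to occur twice, and then b = 2 excludes 14 and 34. No factor is daggered, so m = 0. But 7 = m + 6n₂₇.

**Case: E₈.** The class 2B contains the elements of type 2⁴ in a subgroup Alt₈. So λ(2B) = −8 by Lemma 2.1(ii). The other involutions have trace −8 or 24. Since multiplicities are non-negative integers, the vector of L is

(10; 6,2,6,2),  (10; 2,2,2,6)  or  (24; 4,0,4,4).

Let p = 3. Then λ(7) = 3, and only 14⁺ and 98⁺ are positive at 7. So n₁₄+n₉₈ ≥ 3+δ ≥ 4. Since b ≤ 2 and n₉₈ ≤ 2, both multiplicities are 2. Then b = 2 and z ≥ 14, which matches none of the three vectors.

Let p ≠ 3, 7. The φ⁺ that are positive at 7 are 15, 120 and 141, each with value 1, and at least three of them occur. Dimensions and b ≤ 2 force these to be 15²/120. So L has the first vector, and the remaining factors have vector (0; 4,0,2,1). They are therefore 21a²/56 or 7/21a/70. Then λ(3A) = 38 or 20, and neither is a trace.

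Let p = 7. By Lemma 5.1, λ(3A) = 77. Every non-trivial simple module other than 26 satisfies

φ(3A) ≤ 4a + 5b + 6c.

Indeed, the modules 7, 15, 21, 35, 56, 70, 84, 94 have values 4, 0, 6, 5, 11, −5, −6, 7 at 3A. For the larger modules the left side is at most 15 and the right side is at least 22. On 26 the left side exceeds the right side by 2.

Hence λ(3A) ≤ 4a+5b+6c+2n₂₆+m. Here n₂₆ ≤ z/5, and m = 0 or m < n₂₆. For each of the three vectors this bound is at most 75, a contradiction.

This completes the proof of Theorem 1. ∎
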